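# Worst-Case Straggler Identification Below the Gilbert–Varshamov Space Bound via Carry Trees and List Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of identifiers from a universe of size $n$ undergoes insertions and deletions until at most $d$ *stragglers* remain. Describing them takes about $d\log(n/d)$ bits. The smallest streaming sketches known to be decodable in polynomial time for *every* straggler set use about $\min\{d\log n,\ 2d\log(n/d)\}$ bits, the redundancy of BCH and Gilbert–Varshamov codes. We give a linear sketch of $(3/2+\epsilon)\,d\log(n/d)+O_\epsilon(d)$ bits, plus a counter. From it, a deterministic polynomial-time algorithm always computes a constant-size list of sets that includes the straggler set. A constant number of membership questions then determines that set exactly. Replacing the list by a single answer would beat the asymptotic Gilbert–Varshamov bound for binary codes. Our main tool is the *carry tree*, a compressed array of counters that can be inverted in the worst case by linear algebra over $GF[2]$.

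## 1 Introduction

Picture a librarian, Carol, who lends out books from a collection of $n$ volumes. At midterm most of the shelves are bare, but by the end of term all except $d$ of the books have come back. Carol has only an index card on which to keep track of the loans. Her bookkeeping method is public, so mischievous students may keep precisely the books that it handles worst. She is willing to check a few places on the shelves at the end of term, but not to take inventory. How small can her card be?

Formally, let $S\subseteq[n]$ be initially empty, and let $1\le d\le n/2$. The *straggler identification problem* of Eppstein and Goodrich [6] asks for a small data structure with three operations. We state it with an additional parameter $\Lambda$.

- **Insert** $x$: add an identifier $x\notin S$ to $S$.
- **Delete** $x$: remove an identifier $x\in S$ from $S$.
- **ListStragglers**: report that $|S|>d$, or else output at most $\Lambda$ sets, one of which is $S$.

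The original problem is the case $\Lambda=1$. Between queries, $S$ may be arbitrarily large. We require correctness on every sequence of operations.

A structure is a *linear sketch* if its state is the image of the characteristic vector of $S$ under a fixed homomorphism from $\mathbb Z^n$ to a finite abelian group. We measure the number of bits in this state. As is usual for sketching matrices, the description of the homomorphism is read-only and is not counted. Logarithms are binary.

Worst-case guarantees matter in settings such as these:

- A server tracks unacknowledged packets, and whoever drops packets knows the server's hash functions.
- Many monitors add up their sketches, so all of them must use one published sketching map indefinitely.

### 1.1 New Results

- In Section 2 we introduce the carry tree. It compresses an array of nonnegative counters of total at most $d$, and recovers a short list of small sets, one of which contains every nonzero position.
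- In Section 3 we explain the role of lists. A deterministic solution with $\Lambda=1$ and our space bound would give binary codes of asymptotically higher rate than any now known.
- In Section 4 we prove our main result, Theorem 3. For every fixed $\epsilon>0$, a linear sketch of
$$(3/2+\epsilon)\,d\log(n/d)+O_\epsilon(d)$$
bits, plus a counter, solves the problem in polynomial time with $\Lambda=2^{O(1/\epsilon)}$.

For $d=n^\theta$, the leading coefficients of $d\log n$ are as follows.

| Method | Coefficient | At $\theta=1/2$ |
|---|---|---|
| Newton's identities or BCH codes | $1$ | $1$ |
| Gilbert–Varshamov bound | $2(1-\theta)$ | $1$ |
| This paper, with constant list size | $\frac32(1-\theta)+\epsilon$ | $\frac34+\epsilon$ |
| Counting lower bound | $1-\theta$ | $\frac12$ |

Thus we improve the space for every $1/3<\theta<1$, and also when $d/n$ is a small constant. For $\theta\ge1/2$ we close half of the gap to the lower bound.

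We do not reach the lower bound. Our sketching map is also not explicit. It is sampled once, and with probability at least $1-2^{2-d}$ it is correct for all inputs simultaneously.

### 1.2 Related Work

Power sums [6], characteristic polynomials [17] and BCH syndromes [5] identify the stragglers uniquely with about $d\log n$ bits. A parity-check matrix meeting the Gilbert–Varshamov bound uses $2d\log(n/d)+O(d)$ bits. For small constant $d/n$, subfield subcodes of algebraic-geometry codes attain the same leading term [13] and can be decoded efficiently [8]. Expander-based sketches [2] and invertible Bloom lookup tables with listing guarantees [18] have simpler decoders but use more space.

With lists allowed, a random linear map approaches the counting bound [19], but no efficient decoder for it is known. Efficient binary list decoding by multilevel concatenation [11] does not improve the coefficient $2$ at high rate. We know of no earlier linear sketch with a polynomial-time worst-case decoder, with or without lists, that improves on $\min\{d\log n,\ 2d\log(n/d)\}$ by a constant factor.

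More is possible when the input is fixed *before* the sketch is sampled. Following invertible Bloom filters and lookup tables [6, 9], Klausen, Pagh and Walzer [14] come within a factor $1+\epsilon$ of the counting bound. Liu, Xu, Yang and Zhou [15] come within $O(d)$ bits of it. Neither guarantee covers all inputs.

The method of [15] is the closest to ours. It recovers bits in rounds, subtracts those that can be predicted, and treats the others as erasures. Its round sizes are tuned to the distribution of random bucket loads. Ours must accommodate every load pattern.

Several other ingredients are also borrowed:

- descending a binary tree of counts [3];
- hashing counter overflows into further shared counters [16];
- decoding one digit at a time [12];
- list decoding erasures with random linear codes [10, 19];
- filtering down to a small superset, as in two-stage group testing [4, 7].

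Our contribution is the schedule by which the high digits of a count are recovered alongside the low digits of its descendants, together with its worst-case analysis in Lemma 1.

## 2 Locating Nonzero Counters via Carry Trees

Fix $0<\eta\le1/50$ and suppose that $d>1/\eta$. Put
$$s=\lceil 2/\eta^2\rceil,\quad k_0=\lceil\log(\eta d)\rceil,\quad K=k_0+s,\quad M=2^K,\quad r=\lceil(1/2+\eta)d\rceil .$$
Then $d\le\eta2^sd\le M\le2^sd$ and $r\le(1/2+2\eta)d$.

Consider the complete binary tree whose nodes are the binary strings of length at most $K$. A node $u$ has depth $|u|$ and children $u0$ and $u1$. Each of the $M$ leaves holds a nonnegative integer count, and $c_u$ denotes the sum of the counts below $u$. The decoder is given the count at the root, which is at most $d$ at decoding time.

We will recover information about the counts from the top down. For a node of count $1$, one bit says where its item goes. A node of count $2$ needs two bits: whether its items separate and, if not, where both go. We therefore spend about $d+d/2$ bits on each level. Larger counts need further bits, and we let these arrive late. While we wait, their items have several possible locations. We show that a large count always has enough items to pay for all of these locations.

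### 2.1 What Is Stored

For each node $u$ with $k_0\le|u|<K$, choose vectors $A_u,B_u\in\{0,1\}^r$ independently and uniformly. The *carry tree* stores:

1. the residue $c_v\bmod 4^{K-|v|+1}$, for each $v$ with $1\le|v|\le k_0$;
2. the vector $a_k=\sum_{|u|=k}c_{u0}A_u \bmod 2$, for each $k_0\le k<K$;
3. the single vector $b=\sum_{k_0\le|u|<K}4^{|u|-k_0}c_{u0}B_u \bmod 4^s$.

All of these are linear in the leaf counts. Since $2^{k_0}<2\eta d$, the first item takes at most
$$\sum_{i\ge0}2^{k_0-i}\cdot2(s+i+1)=4\cdot2^{k_0}(s+2)\le16\eta ds$$
bits. The other two take $rs$ and $2rs$ bits. The total is at most $(3/2+22\eta)ds$.

### 2.2 Views and Their Unknown Digits

Let $k_0\le k\le K$. The *height* of a node $u$ of depth at most $k$ is $h=k-|u|$. The *$k$-view* consists of the root count and the residues $c_u\bmod4^{h+1}$ of all these nodes. The $k_0$-view can be read from the stored residues.

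For a node $u$ of height $h$ and depth less than $K$, write
$$c_{u0}\equiv\rho_u+4^h(\alpha_u+2\beta_u)\pmod{4^{h+1}},\qquad 0\le\rho_u<4^h,\quad \alpha_u,\beta_u\in\{0,1\}.$$
The $k$-view supplies $\rho_u$, which is $0$ when $h=0$. It also supplies $c_u\bmod 4^{h+1}$, and $c_{u1}=c_u-c_{u0}$. So, for $k<K$, the $k$-view and the bits $\alpha_u,\beta_u$ together determine the $(k+1)$-view. The next lemma shows that few of these bits are unknown.

**Lemma 1.** *From the $k$-view one can compute, in polynomial time, sets $Y\subseteq X$ of nodes of depth at most $k$ with these properties.*

*(a) $|X|\le d$ and $|Y|\le d/2$, and at most $d/4$ nodes of $X$ have depth less than $k$.*

*(b) Every node of depth $k$ with nonzero count belongs to $X$.*

*(c) If $k<K$, then $\alpha_u$ can be computed from the view for $u\notin X$, and $\beta_u$ can be computed from the view and $\alpha_u$ for $u\notin Y$.*

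**Proof.** We define lower bounds $\ell_u$ from the bottom up. Set $\ell_u=0$ for strings of length $k+1$. For a non-root node $u$ of height $h$, let $\ell_u$ be the least integer satisfying
$$\ell_u\ge\ell_{u0}+\ell_{u1},\qquad \ell_u\equiv c_u\pmod{4^{h+1}}.$$
At the root, set $\ell_u=c_u$. By induction $\ell_u\le c_u$, because $c_u$ itself satisfies both conditions.

The *excess* of $u$ is $e_u=\ell_u-\ell_{u0}-\ell_{u1}$. It is nonnegative. It is also a multiple of $4^h$: this is trivial for $h=0$, and for $h\ge1$ each of its three terms is congruent to the corresponding count modulo $4^h$. The excesses telescope to the root count, so
$$\sum_u e_u\le d. \tag{1}$$

Call $w$ a *source* if $e_w>0$ and every proper ancestor of $w$ has excess zero. Let $X$ consist of the sources and all their descendants down to depth $k$. Obtain $Y$ from $X$ by removing each source whose excess is exactly $4^h$, where $h$ is its height.

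*Part (a).* The subtrees of different sources are disjoint. Let $w$ be a source of height $h$, so that $e_w\ge4^h$. Its subtree contributes
$$2^{h+1}-1\le4^h\le e_w$$
nodes to $X$. Of these, $2^h-1\le4^h/4\le e_w/4$ have depth less than $k$.

If $e_w=4^h$, the subtree contributes $2^{h+1}-2\le4^h/2=e_w/2$ nodes to $Y$. Otherwise $e_w\ge2\cdot4^h$, and it contributes $2^{h+1}-1\le 4^h\le e_w/2$ nodes. Summing over the sources and applying (1) proves (a).

*Parts (b) and (c).* We claim that $c_u=\ell_u$ whenever every proper ancestor of $u$ has excess zero. This holds at the root. Suppose that it holds at a node $u$ of depth less than $k$ with $e_u=0$. Then $c_{u0}+c_{u1}=\ell_{u0}+\ell_{u1}$, so the lower bounds are exact at both children. The claim follows.

The claim applies to every source, and also to every $u\notin X$, for which moreover $e_u=0$. If $u\notin X$ has depth $k$, then $c_u=\ell_u=e_u=0$. This proves (b).

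Now let $k<K$, and let $u$ be a source or lie outside $X$. From $c_u=\ell_u$ and $c_{u1}\ge\ell_{u1}$ we obtain
$$\ell_{u0}\le c_{u0}\le\ell_{u0}+e_u,\qquad c_{u0}\equiv\ell_{u0}\pmod{4^h}.$$
For $u\notin X$ this determines $c_{u0}$, and hence both bits. For $u\in X\setminus Y$ it leaves the two values $\ell_{u0}$ and $\ell_{u0}+4^h$. These have different bits $\alpha_u$, so $\alpha_u$ determines $c_{u0}$ and thus $\beta_u$. ∎

### 2.3 The Linear Systems

For $k_0\le|u|\le k<K$, define $V^k_u\in GF[2]^{2r}$ to be $(B_u,A_u)$ if $|u|=k$, and $(B_u,0)$ otherwise. The *nullity* of a family of vectors is its size minus its rank over $GF[2]$. Put $\kappa=\lceil(2s+4)/\eta\rceil$.

**Lemma 2.** *With probability at least $1-2^{-d}$, the following hold for all $k_0\le k<K$ and all sets $X,Y$ of nodes with depths between $k_0$ and $k$.*

- *If $|X|\le d$ and at most $d/2$ nodes of $X$ have depth less than $k$, then $(V_u^k)_{u\in X}$ has nullity less than $\kappa$.*
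- *If $|Y|\le d/2$, then $(B_u)_{u\in Y}$ has nullity less than $\kappa$.*

**Proof.** Fix $k$ and $X$. Reveal the vectors one at a time, starting with the nodes of depth less than $k$. Conditioned on the earlier vectors, each of these lies in their span with probability at most $2^{d/2-r}\le2^{-\eta d}$. Each vector of depth $k$ does so with probability at most $2^{d-2r}\le2^{-\eta d}$.

The nullity is the number of times this happens. It is therefore at least $\kappa$ with probability at most $2^d\,2^{-\eta d\kappa}$. The same calculation applies to $Y$.

Fewer than $M$ nodes have depth less than $K$. So the number of families to consider is at most $2s(eM/d)^d\le2^{(2s+2)d}$. The total failure probability is at most $2^{(2s+3-\eta\kappa)d}\le2^{-d}$. ∎

### 2.4 The Algorithm

**Theorem 1.** *A carry tree occupies at most $(3/2+22\eta)ds$ bits. Suppose that its vectors satisfy Lemma 2. Then, for every assignment of leaf counts with total at most $d$, one can compute from the tree and the total a list of at most $4^{\kappa s}$ sets, each of at most $d$ leaves, one of which contains all leaves with nonzero count. For fixed $\eta$, this takes deterministic time polynomial in $d$.*

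**Proof.** The space was computed in Section 2.1. We show how to pass from the $k$-view to at most $4^\kappa$ candidates for the $(k+1)$-view.

If $|u|<k_0$, then $c_{u0}$ is stored modulo $4^{K-|u|}$. Since $h+1\le K-|u|$, we can read off $\alpha_u$ and $\beta_u$.

For the other nodes, let $j=k-k_0$ and reduce $b$ modulo $4^{j+1}$. The terms with $|u|>k$ vanish. For $k_0\le|u|\le k$, the coefficient of $B_u$ becomes
$$4^{|u|-k_0}\rho_u+4^j(\alpha_u+2\beta_u).$$
Subtracting the known terms and dividing by $4^j$ gives
$$y=\sum_{k_0\le|u|\le k}(\alpha_u+2\beta_u)B_u \bmod 4 .$$
Since $\alpha_u=c_{u0}\bmod2$ when $|u|=k$, we have
$$\sum_{k_0\le|u|\le k}\alpha_uV_u^k\equiv(y,a_k)\pmod2. \tag{2}$$
By Lemma 1(c), the only unknowns in (2) are those with $u\in X$. By Lemmas 1(a) and 2 there are at most $2^\kappa$ solutions, and Gaussian elimination finds them all.

For each solution, the vector $y-\sum_u\alpha_uB_u$ is even. The true bits satisfy
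$$\sum_{k_0\le|u|\le k}\beta_uB_u\equiv\frac12\Bigl(y-\sum_{k_0\le|u|\le k}\alpha_uB_u\Bigr)\pmod2. \tag{3}$$
Once the $\alpha_u$ are fixed, the only unknowns in (3) are those with $u\in Y$. Again there are at most $2^\kappa$ solutions. We obtain at most $4^\kappa$ candidate views, including the true one.

Start from the $k_0$-view and apply this step $s$ times, each time to all current candidates. For a false candidate we compute $X$ and $Y$ by the same rules. We discard it if an excess is negative or a bound in Lemma 1(a) fails. Because Lemma 2 covers all sets obeying those bounds, false candidates also have at most $4^\kappa$ successors each.

We end with at most $4^{\kappa s}$ candidate $K$-views, and the true view is never discarded. For each remaining candidate, output the leaves in its set $X$. Lemma 1(b) completes the proof. ∎

## 3 Limits on Space and on Unique Answers

A deterministic structure with $b$ bits and list size $\Lambda$ can name at most $2^b\Lambda$ sets. Hence
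$$b\ge\log\binom nd-\log\Lambda\ge d\log(n/d)-\log\Lambda .$$

For $\Lambda=1$ there is a further obstacle. It is a streaming form of the known connection between reconciliation and error-correcting codes [1], and it does not require linearity.

**Theorem 2.** *Suppose that a deterministic structure with $b$ bits solves straggler identification with $\Lambda=1$. Then there is a binary code of length $n$ with minimum distance greater than $2d$ and at least $2^{n-b}/(n+1)$ words.*

**Proof.** Classify each $P\subseteq[n]$ by its size and by the state reached on inserting its elements in increasing order. Some class contains at least $2^{n-b}/(n+1)$ sets.

Suppose that distinct sets $P$ and $Q$ in this class differ in at most $2d$ positions. Then $|P\setminus Q|=|Q\setminus P|\le d$. From their common state, delete the elements of $P\cap Q$ in increasing order and query the structure. Its answer must be both $P\setminus Q$ and $Q\setminus P$, which is impossible. ∎

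Take $d=pn$ for a small constant $p$. If our space bound were achievable with $\Lambda=1$, there would be binary codes of relative distance $2p$ and rate
$$1-(3/2+\epsilon)\,p\log(1/p)-O_\epsilon(p).$$
The Gilbert–Varshamov rate is $1-2p\log(1/p)-O(p)$, and whether binary codes can exceed it is a long-standing open problem. So we have not shown that lists are necessary, but removing them would settle that problem.

## 4 Bloom Filters Made of Carry Trees

Fix $0<\epsilon\le1$, and put $\eta=\epsilon/50$, $L=\log(n/d)\ge1$ and $D=\lceil6d/\eta\rceil$.

Two cases need no new construction.

- If $d\le n^{1/3}$, a BCH syndrome [5] uses $d\lceil\log(n+1)\rceil\le\frac32dL+d$ bits and can be uniquely decoded in polynomial time.
- If $n\le\max\{D,\eta^{-3}\}$, a bit vector uses $O_\epsilon(d)$ bits.

From now on, therefore, $D<n<d^3$ and $d>1/\eta$.

### 4.1 The Indexing Scheme

Take $s$, $M$ and $\kappa$ from Section 2, and let $t=\log(M/d)$. Then
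$$t\ge s-\log(1/\eta)\ge(1-\eta/2)s,$$
so $t\ge2$ and $s\le(1+\eta)t$. Define
$$T=\lceil(1+\eta)L/t\rceil,\qquad \kappa'=\lceil15/\eta^2\rceil,\qquad \Lambda_0=2^{2\kappa sT+\kappa'},$$
$$m=D+\lceil\eta dL\rceil,\qquad m'=\lceil\eta dL+\log\Lambda_0\rceil .$$
Note that $\log\Lambda_0=O_\epsilon(L)$. This is $O_\epsilon(d)$, because $n<d^3$.

Choose the following independently and uniformly:

- the carry-tree vectors $A_u,B_u$;
- functions $h_1,\dots,h_T$ from $[n]$ to the $M$ leaves;
- vectors $F_x\in GF[2]^m$ and $G_x\in GF[2]^{m'}$ for each $x\in[n]$.

The structure consists of:

- $T$ carry trees sharing the vectors $A_u,B_u$, where leaf $v$ of tree $i$ has count $|\{x\in S:h_i(x)=v\}|$;
- the checksums $f=\sum_{x\in S}F_x$ and $g=\sum_{x\in S}G_x$;
- the counter $|S|\bmod(n+1)$.

Apart from the counter, the number of bits is at most
$$T(3/2+22\eta)ds+m+m'\le\bigl((1+\eta)^2(3/2+22\eta)+2\eta\bigr)dL+O_\epsilon(d).$$
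Since $\eta\le1/50$, the coefficient of $dL$ is at most $3/2+28\eta\le3/2+\epsilon$.

### 4.2 Updating the Filter

Every stored quantity is linear in $S$. To **Insert** $x$, we add the sketch of $\{x\}$ to the state, and to **Delete** $x$ we subtract it. In tree $i$, this sketch is computed by following the path from the root to $h_i(x)$. All arithmetic is modular, so the state depends only on the current set, however large that set has been in the past.

### 4.3 Listing the Contents of the Filter

**ListStragglers** first compares the counter with $d$. If $|S|\le d$, it proceeds as follows.

1. Apply Theorem 1 to each tree $i$, obtaining a list $\mathcal C_i$ of sets of leaves.
2. For each tuple $(C_1,\dots,C_T)\in\mathcal C_1\times\dots\times\mathcal C_T$, form the set of *suspects*
$$W=\{x\in[n]: h_i(x)\in C_i\text{ for all }i\}.$$
3. For each such $W$, use Gaussian elimination to find all $S'\subseteq W$ with $\sum_{x\in S'}F_x=f$.
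4. Output, without repetitions, the sets $S'$ found that also satisfy $\sum_{x\in S'}G_x=g$.

Assume that Lemma 2 holds. By Theorem 1, some tuple has $h_i(S)\subseteq C_i$ for every $i$. For that tuple $S\subseteq W$, so $S$ is output. It remains to bound the running time and the length of the output, for all $S$ at once.

**Lemma 3.** *With probability at least $1-2^{-d}$, every tuple of sets $C_1,\dots,C_T$, each of at most $d$ leaves, has fewer than $D$ suspects.*

**Proof.** There are at most $(eM/d)^{dT}\le2^{2tdT}$ tuples. For a fixed tuple, $D$ given identifiers are all suspects with probability at most $2^{-tTD}$. The number of choices for these identifiers is
$$\binom nD\le(en/D)^D\le2^{LD}\le2^{tTD/(1+\eta)}.$$
The logarithm of the union bound is thus at most
$$tT\Bigl(2d-\frac{\eta D}{1+\eta}\Bigr)\le tT(2d-3d)\le-d. \qquad ∎$$

**Lemma 4.** *With probability at least $1-2^{-d}$, the family $(F_x)_{x\in W}$ has nullity less than $\kappa'$ for every $W\subseteq[n]$ with $|W|\le D$.*

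**Proof.** Reveal the vectors in order, as in Lemma 2. Each lies in the span of its predecessors with probability at most $2^{D-m}\le2^{-\eta dL}$. So a fixed $W$ fails with probability at most $2^{D-\kappa'\eta dL}$.

There are at most $(en/D)^D\le2^{DL}$ sets $W$. Since $D\le7d/\eta$ and $L\ge1$, the logarithm of the union bound is at most
$$14dL/\eta-15dL/\eta\le-d. \qquad ∎$$

When the conclusions of Lemmas 2–4 hold, steps 1–3 produce at most $4^{\kappa sT}2^{\kappa'}=\Lambda_0$ sets. The whole procedure then takes time $\Lambda_0\cdot\mathrm{poly}(n)=n^{O_\epsilon(1)}$.

**Lemma 5.** *Fix all choices other than the vectors $G_x$ so that the conclusions of Lemmas 2–4 hold. With probability at least $1-2^{-d}$ over the $G_x$, step 4 outputs at most $2^{4/\eta}$ sets for every $S$ with $|S|\le d$.*

**Proof.** Fix $S$ and let $j=\lceil4/\eta\rceil$. The at most $\Lambda_0$ sets produced by steps 1–3 do not depend on the $G_x$.

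Suppose that more than $2^{j-1}$ of them pass step 4. The characteristic vectors of their symmetric differences with $S$ are distinct, so some $j$ of these vectors are linearly independent. All $j$ are sent to zero by the random linear map with columns $G_x$. The probability of this event is at most
$$\Lambda_0^{\,j}\,2^{-m'j}\le2^{-j\eta dL}\le2^{-4dL}.$$
There are at most $(en/d)^d\le2^{3dL}$ choices of $S$. So, with probability at least $1-2^{-dL}$, every output has at most $2^{j-1}\le2^{4/\eta}$ sets. ∎

Adding the failure probabilities of Lemmas 2–5, and using the space bound of Section 4.1, gives our main result.

**Theorem 3.** *Fix $0<\epsilon\le1$. For all $1\le d\le n/2$, one can sample in polynomial time a linear sketch of*
$$(3/2+\epsilon)\,d\log(n/d)+O_\epsilon(d)+\lceil\log(n+1)\rceil$$
*bits for which, with probability at least $1-2^{2-d}$, the following holds on every sequence of operations.* **Insert** *and* **Delete** *take deterministic polynomial time.* **ListStragglers** *takes deterministic time $n^{O_\epsilon(1)}$ and correctly decides whether $|S|\le d$. If so, it outputs at most $2^{200/\epsilon}$ sets, one of which is $S$.*

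Carol can now finish her job. While two sets remain on her list, she checks the shelf for a book that belongs to just one of them, and crosses off the wrong set. After a number of checks depending only on $\epsilon$, she knows exactly which books are missing.

## 5 Conclusion and Future Directions

We have shown that efficient worst-case recovery from a linear sketch does not require the Gilbert–Varshamov coefficient $2$, provided that a constant-size list is an acceptable answer.

The main open question is whether $3/2$ can be lowered to $1$. A sharper analysis of our two linear systems will not do it. A level with $d$ nodes of count $1$ has $d$ unknowns in (2), and a level with $d/2$ nodes of count $2$ has $d/2$ unknowns in (3). Both systems must be sized before the input is known.

It would also be useful to have an explicit sketching map, and a decoder whose exponent does not depend on $\epsilon$. Finally, Lemma 1 relies on the counts being nonnegative. Extending Theorem 3 to tolerate up to $d$ false deletions would give comparable list decoding for arbitrary bit flips.

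## References

1. M. Karpovsky, L. Levitin and A. Trachtenberg. Data verification and reconciliation with generalized error-control codes. *IEEE Trans. Inform. Theory*, 2003.
2. M. Cheraghchi and J. Ribeiro. Simple codes and sparse recovery with fast decoding. *SIAM J. Discrete Math.*, 2023.
3. G. Cormode and S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. *J. Algorithms*, 2005.
4. A. De Bonis, L. Gąsieniec and U. Vaccaro. Optimal two-stage algorithms for group testing problems. *SIAM J. Comput.*, 2005.
5. Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. *SIAM J. Comput.*, 2008.
6. D. Eppstein and M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. arXiv:0704.3313.
7. D. Eppstein, M. T. Goodrich and D. S. Hirschberg. Improved combinatorial group testing algorithms for real-world problem sizes. *SIAM J. Comput.*, 2007.
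8. G.-L. Feng and T. R. N. Rao. Decoding algebraic-geometric codes up to the designed minimum distance. *IEEE Trans. Inform. Theory*, 1993.
9. M. T. Goodrich and M. Mitzenmacher. Invertible Bloom lookup tables. arXiv:1101.2245.
10. V. Guruswami. List decoding from erasures: bounds and code constructions. *IEEE Trans. Inform. Theory*, 2003.
11. V. Guruswami and A. Rudra. Better binary list decodable codes via multilevel concatenation. *IEEE Trans. Inform. Theory*, 2009.
12. H. Imai and S. Hirakawa. A new multilevel coding method using error-correcting codes. *IEEE Trans. Inform. Theory*, 1977.
13. G. L. Katsman and M. A. Tsfasman. A remark on algebraic geometric codes. *Contemp. Math.* 93, 1989.
14. J. Klausen, R. Pagh and S. Walzer. Stuffed IBLTs: optimal linear multiset sketches. arXiv:2609.17487.
15. T. Liu, R. Xu, T. Yang and K. Zhou. Linear set reconciliation with $O(d)$ additive redundancy. arXiv:2611.11409.
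16. Y. Lu, A. Montanari, B. Prabhakar, S. Dharmapurikar and A. Kabbani. Counter braids: a novel counter architecture for per-flow measurement. *SIGMETRICS*, 2008.
17. Y. Minsky, A. Trachtenberg and R. Zippel. Set reconciliation with nearly optimal communication complexity. *IEEE Trans. Inform. Theory*, 2003.
18. A. Mizrahi, D. Bar-Lev, E. Yaakobi and O. Rottenstreich. Invertible Bloom lookup tables with listing guarantees. *Proc. ACM Meas. Anal. Comput. Syst.*, 2023.
19. V. V. Zyablov and M. S. Pinsker. List concatenated decoding. *Problemy Peredachi Informatsii*, 1981.
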